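# Exact Kibble-Zurek laws for dissipative discrete time crystal formation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Kibble-Zurek laws for the formation of a discrete time crystal (DTC) in nonlinear, periodically driven chains, in the limit of slow ramps and weak noise. We obtain the transition delay, the correlation length, and the full distribution of defects, including prefactors and logarithmic corrections. For continuous transitions, we follow the dynamics through nonlinear saturation and show that each zero of an explicit Gaussian field becomes exactly one domain wall, which stays frozen long after the delay. The results apply to the weakly damped Sine-Gordon model and to the semiclassical open Dicke lattice model. We find that the previously proposed class with $vz=1$ splits in two. Both models have $(v,z)=(1/2,2)$ at generic driving frequencies and $(v,z)=(1/4,4)$ at two band-edge frequencies, where the defect exponent at onset drops from $1/4$ to $1/8$.

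## I. Introduction

The Kibble-Zurek mechanism (KZM) predicts how many defects remain after a system is ramped across a continuous transition [1,2]. It rests on the adiabatic-impulse (AI) approximation, which supplies exponents but does not control the dynamics that creates the defects.

Jara and Cosme [3] recently extended the KZM to dissipative DTCs, which respond at half the frequency of a periodic drive [4]. From the relaxation time of one resonant linear oscillator, they proposed a universality class with $vz=1$, where $v$ and $z$ are the static and dynamical critical exponents. They supported it with simulations of the Sine-Gordon model (SGM) and the open Dicke lattice model (DLM). A single oscillator has no length scale, so their argument determines neither $v$ and $z$ separately nor the defect exponent. Their fitted exponents also differed between the two models.

More is known about static order. For the real Ginzburg-Landau equation, Lythe and Moro [5] obtained a logarithmically corrected kink density by counting the zeros of the linearized field, and tested it numerically. Related accounts of the growth stage appear in Ref. [6]. Proofs that a Gaussian field selects the domains exist for scalar models at fixed parameters [7]. For driven oscillators, Yi-Thomas and Sau [8] derived a Ginzburg-Landau description perturbatively at fixed drive, and Drummond and Dechoum [9] identified a Lifshitz point in a planar optical parametric oscillator. We are not aware of a derivation with controlled errors that follows a ramp from the disordered phase to saturated domain walls.

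In this work, we give such a derivation for a class of driven lattices containing the SGM and the DLM. It determines $v$ and $z$ separately and shows that the models share their entire limiting defect distribution. It also reveals a second defect scaling law, which the transition delay cannot distinguish from the first.

We proceed as follows. Section II defines the class of lattices, and Sec. III locates the two models in it. Section IV states the Kibble-Zurek laws, and Sec. V draws the consequences for universality. Section VI summarizes the results and their limits. The proofs are in the appendices.

## II. AI approximation for driven lattices

For a ramp of duration $\tau_q$ in one dimension, the AI approximation predicts a delay $\hat t$, a correlation length $\xi$, and a defect number $n_d$ obeying [2]

$$\hat t\propto\tau_q^{vz/(1+vz)},\qquad \xi\propto n_d^{-1}\propto\tau_q^{v/(1+vz)}.\tag{1}$$

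To derive such laws without this approximation, consider a ring with an even number $M$ of sites, each carrying a real vector $X_\ell$:

$$dX_\ell=\left[L_0(t,A)X_\ell+L_1(X_{\ell-1}+X_{\ell+1})+F(X_\ell,t,A)\right]dt+\sigma B\,dW_\ell.\tag{2}$$

Here $A$ is the driving amplitude, $\sigma$ is the noise strength, and the $W_\ell$ are independent Wiener processes. The matrices $L_1$ and $B$ are constant. Both $L_0$ and $F$ are analytic and have period $T_d=2\pi/\omega_d$ in $t$. The nonlinearity is odd, with $F=F_3+O(|X|^5)$ and $F_3$ cubic. We do not assume detailed balance.

At fixed $A$, the linearized mode $k$ evolves under $L_k=L_0+2L_1\cos k$. Its Floquet multipliers are the eigenvalues of its one-period propagator. Our first assumption is that the initial instability is a ferromagnetic (FM) or antiferromagnetic (AFM) period doubling.

**(H1)** For $A_i\le A\le A_c$ and all $k$, the multipliers lie strictly inside the unit circle, except for one simple multiplier $-1$ at $A=A_c$ and $k=k_r\in\{0,\pi\}$.

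Write this multiplier as $-e^{\mu T_d}$ nearby. The exponent $\mu(k,A)$ is analytic and even in $k-k_r$. Hence there are an even integer $z$ and a constant $D>0$ with

$$\mu=r(A-A_c)-D(k-k_r)^z+\cdots.\tag{3}$$

Let $P(t)$ and $w(t)$ be the real antiperiodic solutions of $\dot P=L_{k_r}P$ and $\dot w=-L_{k_r}^{T}w$ at $A_c$, normalized by $w^TP=1$. With a bar denoting a period average,

$$r=\overline{w^T(\partial_AL_0)P},\qquad b=-\overline{w^TF_3(P)},\qquad \nu^2=\overline{|B^Tw|^2}.\tag{4}$$

The first relation follows from first-order perturbation theory, and the others are definitions. The transition is continuous when $b>0$. Our second assumption is that the drive and the noise both act on the critical mode.

**(H2)** $r>0$ and $\nu>0$.

Equation (3) gives a relaxation time proportional to $|A-A_c|^{-1}$ and a length proportional to $|A-A_c|^{-1/z}$. Thus $v=1/z$, and $vz=1$ holds for every value of $z$.

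We ramp $A$ linearly from $A_i<A_c$ to $A_f>A_c$ and measure time from the crossing:

$$A(t)=A_c+\frac{t}{r\tau},\qquad \tau=\frac{\tau_q}{r(A_f-A_i)}.\tag{5}$$

At the start $t_i$ of the ramp, we require $\max_\ell|X_\ell|\le\sigma\ln\tau$ with probability tending to one. This allows thermal and vacuum fluctuations.

## III. Models and critical exponents

The SGM is the pendulum chain [3,4]

$$\ddot\theta_\ell+\gamma\dot\theta_\ell+\Omega^2(1+A\sin\omega_dt)\sin\theta_\ell-g(\theta_{\ell-1}+\theta_{\ell+1}-2\theta_\ell)=\sigma\dot W_\ell,\tag{6}$$

with $g>0$ and $\sigma^2=2\tilde T\Omega^2\gamma$ at dimensionless temperature $\tilde T$. Its band is $\Omega_k^2=\Omega^2+2g(1-\cos k)$.

The DLM is a chain of lossy cavities, each coupled to $N$ spins [10]. As in Ref. [3], we use its truncated Wigner equations. With cavity field $\sqrt N(x_\ell+iy_\ell)$ and collective spin $N\mathbf s_\ell$, they read

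$$\begin{aligned}
\dot x_\ell&=\omega y_\ell-J(y_{\ell-1}+y_{\ell+1})-\kappa x_\ell+\sigma\dot W_{1,\ell},\\
\dot y_\ell&=-\omega x_\ell+J(x_{\ell-1}+x_{\ell+1})-2\lambda s^x_\ell-\kappa y_\ell+\sigma\dot W_{2,\ell},\\
\dot s^x_\ell&=-\omega_0s^y_\ell,\qquad \dot s^y_\ell=\omega_0s^x_\ell+4\lambda x_\ell\sqrt{\tfrac14-(s^x_\ell)^2-(s^y_\ell)^2}.
\end{aligned}\tag{7}$$

Here $\lambda=\lambda_0(1+A\sin\omega_dt)$ and $\sigma^2=\kappa/2N$. We take $J>0$ and $0<4\lambda_0^2<\omega_0(\omega-2J)$.

The undamped, undriven DLM has a lower polariton band $\Omega_k$ and an upper band $\Omega_k^+$. We assume that

$$\max_k(\Omega_k^+-\Omega_k)<2\Omega_0,\qquad 2\Omega_\pi<\min_k(\Omega_k^++\Omega_k),$$

so that only the lower band is resonant. Both models have the form of Eq. (2).

**Proposition.** Let $\eta$ denote the damping rate, $\gamma$ or $\kappa$. Let $\omega_d$ lie in $[2\Omega_0,2\Omega_\pi]$ or within a fixed multiple of $\eta$ from this interval. For sufficiently small $\eta$, there are frequencies $\omega_{\rm FM}=2\Omega_0+O(\eta^2)$ and $\omega_{\rm AFM}=2\Omega_\pi+O(\eta^2)$ such that the first instability is as follows.

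| Driving frequency | $k_r$ | $(v,z)$ | $b$ (SGM) | $b$ (DLM) |
|---|---|---|---|---|
| $\omega_d<\omega_{\rm FM}$ | $0$ | $(1/2,2)$ | $<0$ | $>0$ |
| $\omega_d=\omega_{\rm FM}$ | $0$ | $(1/4,4)$ | | |
| in between | interior pair | $(1/2,2)$ | | |
| $\omega_d=\omega_{\rm AFM}$ | $\pi$ | $(1/4,4)$ | | |
| $\omega_d>\omega_{\rm AFM}$ | $\pi$ | $(1/2,2)$ | $>0$ | $<0$ |

Conditions (H1) and (H2) hold in every row except the middle one. The signs of $b$ hold at any fixed nonzero ratio of band-edge detuning to damping.

Appendix A gives the proof and explicit expressions for $A_c$, $r$, $D$, and $b$. The substitution $X_\ell\to(-1)^\ell X_\ell$ preserves the form of Eq. (2) and maps $k_r=\pi$ to $k_r=0$. We use it from now on to treat FM and AFM order together.

## IV. Kibble-Zurek laws for discrete time crystals

In a chain at fixed noise strength, activated defects eventually destroy the order [4]. We therefore take the joint limit

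$$\tau\to\infty,\qquad \sigma=\tau^{-p+o(1)},\qquad p>\frac12-\frac1{4z}.\tag{8}$$

The last inequality is the Ginzburg criterion. It makes the fluctuation amplitude at the crossing, $\rho=\sigma\tau^{1/4-1/(4z)}$, smaller than the nonlinear scale $\tau^{-1/4}$.

Let $t_p$ be the first time at which $M^{-1}\sum_\ell|X_\ell|$ reaches a threshold $h$. We allow any threshold with $\tau^c\rho\le h\le\tau^{-1/4}(\ln\tau)^{-7}$ for some $c>0$. Define

$$\Lambda=2\ln(h/\rho),\qquad \hat t=\sqrt{\tau\Lambda},\qquad \xi=(D\hat t\,)^{1/z},\tag{9}$$

and let $M/\xi\to R$ for any $R\in(0,\infty)$.

The pattern will be described by a Gaussian field on a circle of length $R$,

$$\phi(x)=R^{-1/2}\sum_{j\in\mathbb Z}Z_j\,e^{-q_j^z+iq_jx},\qquad q_j=2\pi j/R.\tag{10}$$

The $Z_j$ are standard complex Gaussian variables, independent apart from $Z_{-j}=Z_j^*$, and $Z_0$ is standard real. For each $\tau$, Appendix B constructs a copy of $\phi$ from the noise acting near the crossing.

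**Theorem 1 (onset).** Under (H1) and (H2), the following limits hold in probability:

$$\frac{t_p}{\hat t}\to1,\qquad \max_\ell\left|\frac{X_\ell(\hat t\,)}{\hat\rho}-P(\hat t\,)\,\phi\!\left(\frac{R\ell}{M}\right)\right|\to0,\tag{11}$$

where $\hat\rho=\pi^{1/4}\nu h(D^2\Lambda)^{-1/(4z)}$.

This theorem holds for every $z$ and every $b$. It leaves open whether the nonlinearity later creates or destroys walls. Our main result settles this for generic continuous transitions. Define the instantaneous amplitude and wall width by

$$m(t)=\sqrt{t/(b\tau)},\qquad \zeta(t)=\sqrt{D\tau/t}.$$

**Theorem 2 (saturation and freezing).** Suppose also that $z=2$ and $b>0$. Take the largest allowed $h$, so that $\Lambda\sim\ln(\sigma^{-2}\tau^{-3/4})$. Fix $\delta>0$ and $1/2<\beta<\min(5/8,4p/3)$. Then there is one wall position $\ell_j(t)$ for each zero $x_j$ of $\phi$, and

$$X_\ell(t)=m(t)\left[P(t)\tanh\frac{d_\ell(t)}{\sqrt2\,\zeta(t)}+o(1)\right],\qquad \ell_j(t)=\xi\,[x_j+o(1)].\tag{12}$$

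The errors tend to zero in probability, uniformly in $\ell$ and in $(1+\delta)\hat t\le t\le\tau^\beta$. Here $d_\ell$ is the distance to the nearest wall, with the sign of $\phi$ in the corresponding domain. If $\phi$ has no zeros, the hyperbolic tangent is replaced by its sign.

The range of $\beta$ is nonempty for every $p$ allowed by Eq. (8), and $\tau^\beta/\hat t$ diverges as a power of $\tau$. Since $P(t+T_d)=-P(t)$, Eq. (12) describes a period-doubled DTC whose walls are phase slips by $\pi$.

The two theorems give the AI picture a precise form. The pattern is seeded during $|t|\lesssim\sqrt\tau$ and smoothed during the longer delay $\hat t$. It then freezes, while the amplitude and the wall width follow the ramp adiabatically.

## V. Universality of the defect statistics

We define $n_d$ as the number of sign changes of $u_\ell=w^TX_\ell$ around the ring, after discarding sites where $|u_\ell|$ is below a fixed fraction of its maximum. This prevents noise inside one wall from being counted repeatedly. In Theorem 2, any fraction in $(0,1)$ may be used. In Theorem 1, the fraction is sent to zero after $\tau\to\infty$.

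The zeros of $\phi$ are almost surely simple, by Bulinskaya's lemma [11]. The theorems therefore imply that **$n_d$ converges in distribution to the number of zeros of $\phi$**. This distribution depends only on $z$ and $R$.

Rice's formula [11] gives the mean of the limiting distribution as $(R/\pi)(\langle\phi'^2\rangle/\langle\phi^2\rangle)^{1/2}$. For large $R$, the corresponding density is

$$\frac{\langle n_d\rangle}{M}=\frac{c_z}{\xi}=c_z\left[\frac{r(A_f-A_i)}{D^2\Lambda\,\tau_q}\right]^{1/(2z)},\qquad c_z=\frac{2^{-1/z}}{\pi}\sqrt{\frac{\Gamma(3/z)}{\Gamma(1/z)}}.\tag{13}$$

Equations (9) and (13) refine Eq. (1) and contain no fitting parameter.

**Generic class, $z=2$.** Here $c_2=1/(2\pi)$, and Eq. (13) takes the form found by Lythe for the Ginzburg-Landau equation [5]. Theorem 2 proves that this count survives the nonlinear dynamics of the driven lattice.

As $R\to\infty$, the normalized covariance of $\phi$ becomes $e^{-x^2/8}$. The Gaussian arcsine identity then gives the domain correlation

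$$\langle\operatorname{sgn}u_0\operatorname{sgn}u_\ell\rangle\to\frac2\pi\arcsin e^{-\ell^2/(8\xi^2)}.\tag{14}$$

The zero count of this process has a variance-to-mean ratio of approximately $0.57$ on long intervals [12]. That ratio is thus common to all lattices in the class. In the binomial description of defect statistics [13], it is a free parameter.

**Band-edge class, $z=4$.** At $\omega_{\rm FM}$ and $\omega_{\rm AFM}$, the quadratic term in Eq. (3) vanishes, as it does at the optical Lifshitz point [9]. Theorem 1 gives $\xi\propto(\Lambda\tau_q)^{1/8}$ and an onset defect density $c_4/\xi$, with $c_4\approx0.156$. The delay remains proportional to $(\Lambda\tau_q)^{1/2}$.

Consequently, $vz=1$ does not determine the defect exponent, which depends on the driving frequency. The resonance $\omega_d=2\Omega$ used in the analytic argument of Ref. [3] is, to leading order, one of these exceptional frequencies of the SGM.

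Finally, Eq. (3) forces $z$ to be even. The value $z=1.6(2)$ fitted for the AFM phase of the DLM [3] therefore cannot signal a separate class in the limit (8), provided (H1) and (H2) hold there.

## VI. Summary and discussion

We have derived the delay, the domain size, and the limiting defect distribution for DTC formation from nonlinear stochastic lattice equations. The SGM and the DLM share both $v$ and $z$, and each realizes two universality classes as $\omega_d$ is varied. The classes can be distinguished by measuring the correlation length at onset.

The results have four limits:

- Theorem 2 follows the walls up to $A-A_c=\tau^{\beta-1}/r$. It gives the final defect number for ramps ending there, but we have not proved freezing up to a fixed $A_f$.
- For $z=4$, and for discontinuous transitions such as the FM transition of the SGM, we determine the pattern only at onset. For interior $k_r$, we determine only the exponents.
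- The theorems allow any damping, but we verified their hypotheses for the two models at weak damping. At other values, the hypotheses concern a $2\times2$ or $4\times4$ Floquet matrix.
- The DLM is treated within the truncated Wigner approximation.

The nonlinear stage of the band-edge class is a natural next problem, since Eq. (A4) shows that the cubic coefficient also vanishes there to leading order.

## Appendix A: Floquet exponents of the two models

For the DLM, put $\omega_k=\omega-2J\cos k$ and $g_k=2\lambda_0\sqrt{\omega_k\omega_0}$, where $\omega_0$ always denotes the spin frequency. Set $x=\sqrt{\omega_k}\,q_1$ and $s^x=\sqrt{\omega_0}\,q_2$. Eliminating $y$ and $s^y$ gives

$$\begin{aligned}
\ddot q_1+2\kappa\dot q_1+(\omega_k^2+\kappa^2)q_1+g_k(t)q_2&=0,\\
\ddot q_2+\omega_0^2q_2+g_k(t)q_1&=2g_k(t)q_1(\omega_0q_2^2+\dot q_2^2/\omega_0),
\end{aligned}\tag{A1}$$

where $g_k(t)=g_k(1+A\sin\omega_dt)$ and the cubic term is written for $k=0,\pi$.

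At $\kappa=A=0$, the lower mode points along $(\cos\vartheta,-\sin\vartheta)$ with $0<\vartheta<\pi/2$. Its frequency obeys $(\omega_k^2-\Omega_k^2)(\omega_0^2-\Omega_k^2)=g_k^2$, so

$$\frac{d\Omega_k^2}{d\omega_k}=\frac{(\omega_0^2-\Omega_k^2)(\omega_k^2+\Omega_k^2)}{\omega_k(\omega_0^2+\omega_k^2-2\Omega_k^2)}>0.$$

In both models, the detuning $\Delta=\Omega_k-\omega_d/2$ can therefore replace $\cos k$ as an analytic coordinate. It extends slightly beyond the band edges.

Take $A=O(\eta)$, and write the resonant mode as $\alpha e^{-i\omega_dt/2}+\text{c.c.}$ A periodic near-identity transformation removes the nonresonant terms of order $\eta$, because their frequency denominators are bounded away from zero. After a constant phase rotation, this leaves the standard resonator equation [14]

$$\dot\alpha=-\left[\gamma_k+i(\Delta+\chi|\alpha|^2)\right]\alpha+f_kA\alpha^*.\tag{A2}$$

The linear remainder is periodic, analytic, and $O(\eta^2)$. The cubic term shown is the period average of the nonlinearity at $\eta=0$. The coefficients are:

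| | $\gamma_k$ | $f_k$ | $\chi$ |
|---|---|---|---|
| SGM | $\gamma/2$ | $\Omega^2/(4\Omega_k)$ | $-\Omega^2/(4\Omega_k)$ |
| DLM | $\kappa\cos^2\vartheta$ | $g_k\sin2\vartheta/(4\Omega_k)$ | $g_k\cos\vartheta\sin^3\vartheta\,(3\omega_0^2+\Omega_k^2)/(\omega_0\Omega_k)$ |

The upper polariton decouples at this order and decays at the rate $\kappa\sin^2\vartheta$.

If $|\Delta|/\eta$ exceeds a large constant, the linear part of Eq. (A2) is uniformly diagonalizable with decay rate $\gamma_k$. The remainder cannot destabilize it. For bounded $\Delta/\eta$, stability can be lost only near $f_k^2A^2=\gamma_k^2+\Delta^2$. There the leading multiplier is separated from all others by a gap of order $\eta$, so it stays simple and

$$\mu=-\gamma_k+\sqrt{f_k^2A^2-\Delta^2}+O(\eta^2).\tag{A3}$$

Cauchy's estimates give the same error bound for derivatives with respect to $A/\eta$, $\Delta/\eta$, and $\omega_d/\eta$.

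By the implicit function theorem, the threshold amplitude is a strictly convex function of $\Delta$. It has a nondegenerate minimum at $\Delta_*=O(\eta^2)$, with $d\Delta_*/d\omega_d=O(\eta)$. Each band edge thus meets $\Delta_*$ at exactly one driving frequency, which defines $\omega_{\rm FM}$ and $\omega_{\rm AFM}$. There are three cases:

- If $\Delta_*$ is inside the band, the minimum is quadratic in $k$, so $z=2$.
- If it is outside, the nearest edge becomes unstable first. The threshold is linear in $\Delta$, which is quadratic in $k-k_r$, so $z=2$.
- If it is at an edge, both dependences are quadratic, so $z=4$.

As $\eta\to0$, the vectors $P$ and $w$ converge to those of Eq. (A2). Normalize $P$ by $|\alpha|=1$. The cubic term acts as a shift of $\Delta$, so $b\to-\chi\,\partial_\Delta\mu$. Evaluating at $k_r$ to leading order gives

$$A_c=\frac{\sqrt{\gamma_k^2+\Delta^2}}{f_k},\quad r=\frac{f_k^2A_c}{\gamma_k},\quad b=\frac{\chi\Delta}{\gamma_k},\quad D=\begin{cases}\Delta\,\Omega_k''/(2\gamma_k),&z=2,\\ (\Omega_k'')^2/(8\gamma_k),&z=4,\end{cases}\tag{A4}$$

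where primes denote $k$ derivatives. This proves $r>0$ and the stated signs of $b$.

Finally, suppose that $B^Tw\equiv0$. In the SGM, the adjoint equation for the velocity component then forces $w\equiv0$. In the DLM, the adjoint equation for $x$ forces $w_{s^y}=0$, and that for $s^y$ then forces $w_{s^x}=0$. Both contradict $w^TP=1$, so $\nu>0$. ∎

## Appendix B: Growth from the noise

In the remaining appendices, $C$ and $c$ are positive constants independent of $\tau$, which may change from line to line. Note that $\Lambda$ is of order $\ln\tau$. Put $t_1=\sqrt\tau\ln\tau$.

**1. The ramped propagator.** Let $U_k(t,s)$ be the linear propagator during the ramp. Set $\Phi(t)=t^2/(2\tau)$ for $t\ge0$ and $\Phi(t)=ct^2/\tau$ for $t<0$. We claim that, for $t_i\le s\le t\le t_1$ and $|k|\le\pi$,

$$\|U_k(t,s)\|\le Ce^{\Phi(t)-\Phi(s)-ck^z(t-s)}.\tag{B1}$$

If also $s\ge-t_1$, $t-s\ge\sqrt\tau$, and $k^z\le\tau^{-1/2}\ln^2\tau$, we claim that

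$$U_k(t,s)=e^{(t^2-s^2)/(2\tau)-Dk^z(t-s)}\left[P(t)w(s)^T+O(\tau^{-c})\right].\tag{B2}$$

Take a small rectangle around $(k,A)=(0,A_c)$. Inside it, a smooth change of basis brings the one-period propagator at fixed $A$ to $-e^{\mu T_d}\operatorname{diag}(1,\mathcal K)$, with $\|\mathcal K\|\le e^{-c}$. The ramp changes both the propagator and the basis by $O(1/\tau)$ per period. After the scalar factors are removed, a product over $n=O(\tau)$ periods is therefore

$$\operatorname{diag}\big(1,O(e^{-cn})\big)+O(e^{Cn/\tau}-1).$$

The scalar factors multiply to $\pm\exp[\int\mu\,dt+O(n/\tau)]$, where

$$\mu=t/\tau-Dk^z+O(t^2/\tau^2+k^2|t|/\tau+k^{z+2}).$$

Including the fractional periods at both ends gives Eq. (B2).

For $t<0$, the same expansion gives $\mu\le-c(|t|/\tau+k^z)$. For $0\le t\le t_1$, Young's inequality gives $\mu\le t/\tau-ck^z+C(t/\tau)^{1+c}$, and the last term has a vanishing integral. This proves Eq. (B1) inside the rectangle.

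Outside it, (H1) and compactness give a fixed number of periods over which the propagator has norm at most $1/2$, even after an $O(1/\tau)$ perturbation. Each mode enters the rectangle at most once, so Eq. (B1) follows.

**2. Control of the nonlinearity.** Write $X_\ell=\sum_k\tilde X_ke^{ik\ell}$ and $\|X\|_1=\sum_k|\tilde X_k|$. This norm dominates $\max_\ell|X_\ell|$ and is submultiplicative. Hence $\|F(X)\|_1\le C\|X\|_1^3$ for small $X$.

Let $Y$ solve the linear equation with the same noise and initial data. Put $G(t)=e^{t^2/(2\tau)}$ for $t\ge0$, and $G=1$ otherwise. By Eq. (B1), the stochastic part of $\tilde Y_k(t)$ is Gaussian with variance at most

$$C\sigma^2M^{-1}G(t)^2\min(\sqrt\tau,k^{-z}).$$

The sum of the standard deviations over $k$ is at most $C\rho G(\ln\tau)^{9/8}$.

A deviation by $\ln\tau$ standard deviations has probability at most $Ce^{-c\ln^2\tau}$. We take a union bound over all modes and integer times, and bound the Wiener increments between those times in the same way. The initial data contribute at most $C\sigma\sqrt M\,G\ln\tau$. With probability tending to one,

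$$\|Y(t)\|_1\le\rho G(t)\ln^3\tau\qquad(t_i\le t\le t_1).$$

As long as $\|X\|_1\le2\rho G\ln^3\tau$, Duhamel's formula and Eq. (B1) give $\|X-Y\|_1\le C\sqrt\tau(\rho G\ln^3\tau)^3$. If $\rho G\le h\ln\tau$, then $\sqrt\tau\rho^2G^2\le(\ln\tau)^{-12}$. A continuity argument therefore yields, throughout this range,

$$\|X\|_1\le2\rho G\ln^3\tau,\qquad \|X-Y\|_1\le C\rho G(\ln\tau)^{-3}.\tag{B3}$$

**3. The limiting field.** Fix $t$ with $h\le\rho G(t)\le h\ln\tau$, so that $t/\hat t\to1$. For $k^z\le\tau^{-1/2}\ln^2\tau$, define

$$\tilde\psi_k=\sigma G(t)\int_{-t_1}^{t/2}e^{-s^2/(2\tau)-Dk^z(t-s)}\,w(s)^TB\,d\tilde W_k(s),$$

and set $\tilde\psi_k=0$ otherwise. We compare $Y$ with $P\psi$.

By Eq. (B1), times $s>t/2$ are suppressed by $e^{-\Phi(t/2)}\le\tau^{-c}$. The initial data, the times $s<-t_1$, and the omitted modes at $s<t/2$ are suppressed by $e^{-c\ln^2\tau}$. Equation (B2) applies to the rest. Summing standard deviations as before gives $\|Y-P\psi\|_1\le\tau^{-c}\rho G$ with probability tending to one.

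For $k=2\pi j/M$ with $|j|<M/2$, the integral $\int_{-t_1}^{t_1}e^{-s^2/(2\tau)}w^TB\,d\tilde W_k$ has variance $[1+o(1)]\nu^2\sqrt{\pi\tau}/M$. Let $Z_j$ be this integral normalized to unit variance, and choose the remaining $Z_j$ independently. Put

$$\hat\rho(t)=\sigma\nu G(t)(\pi\tau)^{1/4}\xi^{-1/2},$$

which equals $\hat\rho$ at $t=\hat t$.

For fixed $j$, we have $Dk^zt\to q_j^z$ and $k^z\sqrt\tau\to0$. Hence $\tilde\psi_k/\hat\rho(t)-R^{-1/2}e^{-q_j^z}Z_j\to0$ in mean square. Both terms have standard deviation at most $Ce^{-cj^z}$. By dominated convergence, the trigonometric polynomial $\phi_\tau(x)=\sum_j\tilde\psi_ke^{iq_jx}/\hat\rho(t)$ satisfies $\|\phi_\tau-\phi\|_{C^2}\to0$ in probability. With Eq. (B3),

$$X_\ell(t)=\hat\rho(t)\left[P(t)\phi_\tau(R\ell/M)+O(\Lambda^{-2})\right].\tag{B4}$$

This proves the second limit in Eq. (11).

By Eq. (B3), the threshold is not reached before $2\rho G\ln^3\tau=h$. When $\rho G=h\ln\tau$, we have $\hat\rho(t)/h\to\infty$, so Eq. (B4) shows that it has been reached with probability tending to one. Both times equal $\hat t\,[1+o(1)]$, which completes the proof of Theorem 1. ∎

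## Appendix C: Amplitude equation with an error bound

Let $z=2$ and $b>0$. Fix $t_0\in[\hat t,\tau^\beta]$ and evaluate $m$ and $\zeta$ at $t_0$. Set

$$\varepsilon=t_0/\tau,\quad \Lambda_0=t_0^2/\tau,\quad s=\varepsilon(t-t_0),\quad y=\ell/\zeta,\quad \mathcal E=\sqrt\varepsilon+\sigma\varepsilon^{-3/4}\ln\tau.$$

Equation (8) implies $\mathcal E\le\tau^{-c}$. Let $V$ solve

$$\partial_sV=\partial_y^2V+(1+s/\Lambda_0)V-V^3,\tag{C1}$$

starting from the linear interpolation of $w(t_0)^TX_\ell(t_0)/m$.

**Lemma.** With probability tending to one, the following holds for all $t_0$. If $\max_\ell|X_\ell(t_0)|\le C_0m$, then

$$E(t):=\max_\ell|X_\ell(t)/m-P(t)V(y,s)|\le C(1+t-t_0)^{-1/2}+Ce^{Cs}\mathcal E,\tag{C2}$$

as long as $s\le\Lambda_0$ and the last term is at most one. The constant $C$ depends only on $C_0$ and the model.

The proof follows the usual strategy for justifying cubic amplitude equations [15].

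**1. The critical propagator.** Let $U^c(t,t')$ be the linear propagator at $A=A_c$, and put $\theta=t-t'\ge1$. By (H1) and evenness in $k$, the symbol $H_k=U^c_k-P(t)w(t')^Te^{-Dk^2\theta}$ satisfies

$$\|H_k\|\le C\theta^{-1}e^{-ck^2\theta},\qquad \|\partial_kH_k\|\le C\theta^{-1/2}e^{-ck^2\theta}.$$

Periodizing the Gaussian in $k$ changes it by $O(e^{-c\theta})$ and makes it the symbol of the sampled heat kernel. The Cauchy-Schwarz inequality with weight $\theta+\ell^2$, followed by Parseval's identity, bounds the summed absolute value of the kernel of $H$ by

$$C\theta^{-1/4}\left(\theta\|H\|_{L^2}^2+\|\partial_kH\|_{L^2}^2\right)^{1/2}\le C/\theta.$$

Replacing the sampled kernel by the heat kernel acting on the linear interpolation $If$ costs $C\theta^{-1/2}$. Thus, for every bounded sequence $f$ and all $\theta\ge0$,

$$\left\|U^c(t,t')f-P(t)\,e^{D\theta\partial_\ell^2}\,w(t')^TIf\right\|_\infty\le C(1+\theta)^{-1/2}\|f\|_\infty.\tag{C3}$$

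**2. The noise.** Write Duhamel's formula for $X$ from $t_0$ using $U^c$. The noise term at each site has variance at most

$$C\sigma^2\int_0^{t-t_0}\left[(1+\theta)^{-1/2}+M^{-1}\right]d\theta\le C\sigma^2(1+s)\varepsilon^{-1/2}.$$

A union bound over sites and pairs of times, as in Appendix B, bounds this term by $Cm(1+s)\mathcal E$ simultaneously for all $t_0$ and $t$.

**3. The drift.** The maximum principle bounds $V$. Parabolic smoothing gives $|\partial_yV|\le C(1+s^{-1/2})$ and $|\partial_sV|\le C(1+s^{-1})$. While $E$ is bounded, the forcing in Duhamel's formula equals

$$\varepsilon m\left[(1+s/\Lambda_0)\frac{(\partial_AL_0)P}{r}V+\frac{F_3(P)}{b}V^3+O(E+\varepsilon)\right].$$

We apply Eq. (C3) to this expression at time $t'$. Interpolation adds an error at most $C[(1+t'-t_0)^{-1/2}+\sqrt\varepsilon]$ inside the bracket.

After multiplication by $w^T$, the periodic coefficients have means $1$ and $-1$, by Eq. (4). We replace them by their means, one period at a time. The factors multiplying them vary over a period by at most $C[(1+t-t')^{-1}+(1+t'-t_0)^{-1}+\varepsilon]$.

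Integrated against $\varepsilon\,dt'$, all these errors are at most $C(1+s)\sqrt\varepsilon$. What remains is Duhamel's formula for Eq. (C1). Therefore

$$E(t)\le C(1+t-t_0)^{-1/2}+C(1+s)\mathcal E+C\varepsilon\int_{t_0}^tE\,dt'.$$

Gronwall's inequality gives Eq. (C2). The constant in its first term does not depend on the assumed bound on $E$, so a continuity argument removes that assumption. ∎

## Appendix D: Formation and freezing of the walls

We use two published results for $\partial_sV=\partial_y^2V+V-V^3$ on the line. Let $Q(y)=\tanh(y/\sqrt2)$.

**(F1)** A solution with continuous initial data in $[-1,1]$, tending to $\pm1$ as $y\to\pm\infty$, converges uniformly to a translate of $Q$ [16].

**(F2)** If the initial data are uniformly continuous and $\eta=\|V(0)-Q\|_\infty$ is small enough, then $\|V(s)-Q(\cdot-y_0)\|_\infty\le C\eta e^{-cs}$ for some $|y_0|\le C\eta$ [17].

In addition, the maximum principle gives a locality bound for any two bounded solutions:

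$$|V_1-V_2|(s)\le e^se^{s\partial_y^2}|V_1-V_2|(0).\tag{D1}$$

The law of $\phi$ is independent of $\tau$. With probability arbitrarily close to one, $\phi$ lies in a compact subset of $C^2$ whose elements have only simple zeros. It thus suffices to consider a sequence of realizations obeying Eqs. (B4) and (C2), with $\phi_\tau$ converging to a fixed such $\phi$, and to prove Eq. (12) along a subsequence.

**1. Formation.** Apply the Lemma at $t_0=\hat t$. By Eq. (B4),

$$V(y,0)=a\left[\phi_\tau(y/K)+O(\Lambda^{-2})\right],\qquad K=M/(R\zeta)\sim\sqrt\Lambda,$$

where $a=\hat\rho/m$ is of the order of a negative power of $\Lambda$. We turn the nonlinear transformation of Ref. [18] into upper and lower solutions, in the manner of Ref. [19].

Put $f(s)=1+s/\Lambda$ and $\mathcal G(s)=\exp\int_0^sf$. Let $\psi$ solve $\partial_s\psi=\partial_y^2\psi+f\psi$ with initial value $a\phi_\tau(y/K)$. Then $|\partial_y\psi|\le C_1a\mathcal G/K$. Define $\alpha(s)\in[0,1]$ and $q(s)$ by

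$$\alpha'=2-2f\alpha,\quad\alpha(0)=0;\qquad q'=fq+\tfrac32(C_1a\mathcal G/K)^2,\quad q(0)=Ca\Lambda^{-2}.$$

Let $\Psi(u)=u/\sqrt{1+\alpha u^2}$ and $V^\pm=\Psi(\psi\pm q)$. Direct substitution gives

$$\partial_sV^\pm-\partial_y^2V^\pm-fV^\pm+(V^\pm)^3=\pm\Psi'(q'-fq)-\Psi''(\partial_y\psi)^2.$$

Since $|\Psi''|\le\frac32\Psi'$, the comparison principle yields $V^-\le V\le V^+$.

Choose $s_1$ so that $\mathcal G(s_1)=K/a$. Then $s_1$ is of order $\ln\Lambda$, $\alpha(s_1)\to1$, and $q(s_1)\le CK\Lambda^{-2}+\frac32C_1^2$ is bounded.

Moreover, $\psi(y,s_1)=K\tilde\phi(y/K)$, where $\tilde\phi$ is $\phi_\tau$ smoothed by the heat flow for a time $s_1/K^2\to0$. Thus $\psi$ has exactly one zero $y_j=K[x_j+o(1)]$ for each $x_j$. Its absolute value is at least $c$ times the distance to these zeros, and at least $cK$ if there are none. It follows that $V(\cdot,s_1)$ is close to $\pm1$ outside intervals of bounded length around the $y_j$.

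Restrict $V(y_j+y,s_1)$ to $|y|\le\sqrt K$ and extend it by constants. These functions are equicontinuous, and the bounds $V^\pm$ control their tails. A subsequence therefore converges uniformly to initial data satisfying (F1), up to sign.

Given $\eta>0$, choose a fixed time $s_2$ after which each of these finitely many limits is within $\eta$ of a translate of $\pm Q$. We use Eq. (D1) to compare $V$ with these solutions near the walls, and with $\pm1$ elsewhere. The ramp correction $f-1$ tends to zero during this time. Hence $V(\cdot,s_1+s_2)$ is within $\eta+o(1)$ of the profile in Eq. (12).

The error in Eq. (C2) tends to zero, because $s_1+s_2=O(\ln\ln\tau)$ and $\mathcal E\le\tau^{-c}$. The elapsed time is $\hat t(s_1+s_2)/\Lambda=o(\hat t\,)$. At a time $\hat t\,[1+o(1)]$, the lattice therefore has the profile (12) with an arbitrarily small fixed error.

**2. Freezing.** Call that time $T_0$, and set $T_{n+1}=T_n+S\tau/T_n$ for a large constant $S$. Let $\Lambda_n=T_n^2/\tau$, and let $\zeta_n$ and $\mathcal E_n$ be evaluated at $T_n$. Let $\eta_n$ be the uniform distance of $X/m$ from the profile (12), with wall positions $\ell_j^n$ chosen inductively.

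Restart the Lemma at $T_n$. Its initial value differs from the scalar wall profile by a function of size at most $C(\eta_n+\mathcal E_n)$. For each wall, add this function to the corresponding translate of $\pm Q$ on the line, and apply (F2). The perturbation contracts by a factor $Ce^{-cS}$, and the wall moves by at most $C(\eta_n+\mathcal E_n)$ in $y$.

Three further errors arise for $S\le s\le2S$, with constants that may depend on $S$:

- Equation (C2) contributes $C\mathcal E_n$.
- The ramp term in Eq. (C1) and the updates of $m$ and $\zeta$ contribute $C/\Lambda_n$.
- The other walls lie at distances of at least $c\xi/\zeta_n=c(\Lambda\Lambda_n)^{1/4}$ in $y$, as long as no wall has moved by a quarter of the initial minimum spacing. By Eq. (D1), they contribute at most $Ce^{-c\Lambda_n^{1/4}}\le C/\Lambda_n$.

Choosing $S$ large enough gives

$$\eta_{n+1}\le\tfrac12\eta_n+C(\mathcal E_n+\Lambda_n^{-1}),\qquad |\ell_j^{n+1}-\ell_j^n|\le C\zeta_n(\eta_n+\mathcal E_n).\tag{D2}$$

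If there are no walls, the first bound follows from the exponential stability of $V=\pm1$. The ranges $S\le s\le2S$ overlap, so the same estimates cover all intermediate times.

The first bound keeps $\eta_n$ small. For $T_n\ge(1+\delta/2)\hat t$, we have $n\ge c\Lambda\to\infty$, so $\eta_n\to0$ uniformly.

Since $\zeta_n$ decreases, Eq. (D2) bounds the total displacement of each wall by $C\zeta_0+C\sum_n\zeta_n(\mathcal E_n+\Lambda_n^{-1})$. Using $\Lambda_{n+1}-\Lambda_n=2S+o(1)$ and comparing the sum with an integral up to $\tau^\beta$, we obtain

$$|\ell_j^n-\ell_j^0|\le C\left[\frac{\xi}{\sqrt\Lambda}+\tau^{2\beta-1}+\sigma\tau^{(1+3\beta)/4}\ln\tau\right].$$

The right side is $o(\xi)$, because $\xi\ge c\tau^{1/4}$ and $\beta<\min(5/8,4p/3)$. The spacing condition is therefore never violated. This closes the induction and proves Theorem 2. ∎
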